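\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\MS}[1]{\mathbb{M}_lS_{0,0}^{#1}(\R^n)}
\newcommand{\vxi}{\vec{\xi}}
\newcommand{\vnu}{\vec{\nu}}
\newcommand{\vth}{\vec{\theta}}
\newcommand{\vla}{\vec{\lambda}}
\newcommand{\vp}{\vec{p}\,}
\newcommand{\vy}{\vec{y}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
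\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title[Operators of type $(0,0)$ beyond the critical order]{Multilinear pseudo-differential operators of type $(0,0)$ beyond the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calder\'on--Vaillancourt theorem fails for $l$-linear operators of type $(0,0)$, with a loss of $(l-1)n/2$ derivatives. We show that this loss is exceptional. For random symbols we find the exact orders, endpoints included, for sharp maximal function estimates and for boundedness on products of local Hardy spaces. Every symbol of such an order satisfies the same estimates after a modification on a set of arbitrarily small density. For Gaussian symbols the operator is almost surely bounded in the local $L^2$ range if and only if the symbol is almost surely bounded.
\end{abstract}

\maketitle

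\section{Introduction}

Throughout, $l\ge2$ is an integer. For $0<r,s<\infty$ we use the maximal functions
$$\mathbf M_r(f_1,\dots,f_l)(x):=\sup_{Q\ni x}\prod_{j=1}^l\Big(\frac1{|Q|}\int_Q|f_j|^r\Big)^{\frac1r}$$
and
$$\mathcal M_s^\sharp f(x):=\sup_{\substack{Q\ni x\\ \ell(Q)\ge1}}\Big(\frac1{|Q|}\int_Q|f|^s\Big)^{\frac1s}+\sup_{\substack{Q\ni x\\ \ell(Q)<1}}\inf_{c\in\mathbb C}\Big(\frac1{|Q|}\int_Q|f-c|^s\Big)^{\frac1s},$$
where $Q$ is a cube in $\R^n$ of side-length $\ell(Q)$. We write $Y^p$ for the local Hardy space $h^p$ if $0<p<\infty$, and $Y^\infty:=bmo$. Thus $Y^p=L^p$ for $1<p<\infty$.

A smooth function $\sigma(x,\vxi)$ on $\R^n\times(\R^n)^l$ belongs to $\MS m$ if it and each of its derivatives are $O(\br{\vxi}^m)$. It is called a multiplier if it does not depend on $x$. The associated operator is
$$T_\sigma(f_1,\dots,f_l)(x):=\int_{(\R^n)^l}\sigma(x,\vxi)\prod_{j=1}^l\wh{f_j}(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\vxi,\qquad f_j\in\Sch(\R^n).$$
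We are concerned with the pointwise estimate
\begin{equation}\label{sharp}
\mathcal M^\sharp_{\frac rl}\big(T_\sigma(f_1,\dots,f_l)\big)(x)\lesssim\mathbf M_r(f_1,\dots,f_l)(x),\qquad x\in\R^n,
\end{equation}
where $1<r\le2$, and with the norm estimate
\begin{equation}\label{norm}
\|T_\sigma(f_1,\dots,f_l)\|_{Y^p}\lesssim\prod_{j=1}^l\|f_j\|_{Y^{p_j}},
\end{equation}
where $0<p_1,\dots,p_l\le\infty$ and $1/p=1/p_1+\dots+1/p_l$. Estimates of the first kind go back to Chanillo and Torchinsky \cite{CT}. The following results are due to Park and Tomita, and to Kato, Miyachi, and Tomita.

\begin{known}[\cite{PT2}]\label{thmA}
If $m\le-\frac{nl}r$, then \eqref{sharp} holds for all $\sigma\in\MS m$.
\end{known}

\begin{known}[\cite{KMT}]\label{thmB}
The estimate \eqref{norm} holds for all $\sigma\in\MS m$ if and only if
$$m\le m_0(\vp):=-n\Big[\sum_{j=1}^l\max\Big(\frac1{p_j},\frac12\Big)-\min\Big(\frac1p,\frac12\Big)\Big].$$
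\end{known}

See \cite{MT} for the bilinear case of Theorem \ref{thmB}, and \cite{PT1,Wa,CDY} for pointwise and sparse bounds for other types. Since $m_0(\vp)\le-\frac{(l-1)n}2$, the theorem of Calder\'on and Vaillancourt \cite{CV} on symbols of order zero has no multilinear version. This failure was discovered by B\'enyi and Torres \cite{BT}. Its size is visible in the proof of Theorem \ref{thmA}. There $T_\sigma$ is written as a linear operator on $\R^{nl}$ followed by restriction to the diagonal, and the trace theorem costs $\frac{(l-1)n}2$ derivatives. For this cost to be real, the many frequencies $\vxi$ with the same sum $\xi_1+\dots+\xi_l$ must contribute with the same phase. Theorem \ref{thmB} does not say for how many symbols the functions $f_j$ can be chosen to achieve this.

\medskip

We will show that such symbols are rare, and determine exactly what is true for typical ones. Fix $\varphi\in C_c^\infty((-1,1)^n)$ with $\varphi\ge0$, $\varphi=1$ on $[-\frac14,\frac14]^n$, and $\sum_{\mu\in\Z^n}\varphi_\mu=1$, where $\varphi_\mu:=\varphi(\cdot-\mu)$. Put $\Phi_{\vnu}(\vxi):=\prod_{j=1}^l\varphi_{\nu_j}(\xi_j)$ for $\vnu\in(\Z^n)^l$.

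\begin{defn}
A random symbol $\sigma^\omega$ is \emph{incoherent of order $m$} if
\begin{enumerate}
\item $\sigma^\omega\in\MS m$ uniformly in $\omega$;
\item $\E\,\sigma^\omega(x,\vxi)=0$ for all $(x,\vxi)$;
\item for some $R$, the restrictions of $\sigma^\omega$ to the sets $\R^n\times U_i$ are independent whenever the open sets $U_i\subset\R^{nl}$ have mutual distances at least $R$.
\end{enumerate}
\end{defn}

If $\varepsilon_{\vnu}$ are independent random signs, then $\sum_{\vnu}\varepsilon_{\vnu}\Phi_{\vnu}\sigma$ is incoherent for every $\sigma\in\MS m$. Another example is the multiplier
\begin{equation}\label{model}
\sigma_m^\omega(\vxi):=\sum_{\vnu}\varepsilon_{\vnu}\br{\vnu}^m\Phi_{\vnu}(\vxi).
\end{equation}
The new critical orders for \eqref{sharp} and \eqref{norm} are, respectively,
\begin{align*}
m_\sharp(r)&:=-\frac n2-(l-1)n\Big(\frac1r-\frac12\Big),\\
m_*(\vp)&:=-n\Big[\sum_{j=1}^l\Big(\frac1{p_j}-\frac12\Big)_++\Big(\frac12-\frac1p\Big)_+\Big]=m_0(\vp)+\frac{(l-1)n}2.
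\end{align*}
We have $m_*(\vp)=0$ exactly when $p\le2\le p_1,\dots,p_l$, which we call the local $L^2$ range. We say that $m$ is \emph{admissible} for \eqref{sharp} if $m\le m_\sharp(r)$, and admissible for \eqref{norm} if $m\le m_*(\vp)$ and $m<0$. The following is our main theorem.

\begin{theorem}\label{main}
Consider either one of the estimates \eqref{sharp} and \eqref{norm}.
\begin{enumerate}
\item Let $\sigma^\omega$ be incoherent of an admissible order. Suppose that $\sigma^\omega$ is $\Z^n$-periodic in $x$ (for instance, a multiplier) or vanishes for $x$ outside a fixed compact set. Then almost surely the estimate holds for $T_{\sigma^\omega}$ and all $f_1,\dots,f_l\in\Sch(\R^n)$, with a constant depending on $\omega$.
\item If $m$ is not admissible, then almost surely the estimate fails for the multiplier \eqref{model}.
\end{enumerate}
\end{theorem}

Thus the whole loss in the trace theorem disappears, for every choice of exponents. For $r=2$, the order $-\frac{nl}2$ in Theorem \ref{thmA} becomes $-\frac n2$, which does not depend on $l$.

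The same orders govern a deterministic problem, modelled on Menshov's correction theorem for Fourier series (see \cite{Ol}). Here the dependence on $x$ is arbitrary. The upper density of $\Omega\subset\R^{nl}$ is $\limsup_{R\to\infty}(2R)^{-nl}|\Omega\cap[-R,R]^{nl}|$.

\begin{theorem}\label{correction}
Consider either one of the estimates \eqref{sharp} and \eqref{norm}.
\begin{enumerate}
\item Let $m$ be admissible and $\delta>0$. For every $\sigma\in\MS m$ there is $\tau\in\MS m$ such that $T_\tau$ satisfies the estimate and, for each $x$, the set $\{\vxi:\tau(x,\vxi)\ne\sigma(x,\vxi)\}$ has upper density less than $\delta$. If $\sigma$ is a multiplier, so is $\tau$.
\item Let $m>m_\sharp(r)$ or $m>m_*(\vp)$, respectively. Then almost surely the estimate fails for every multiplier $\tau\in\MS m$ that agrees with $\sigma_m^\omega$ outside a set of upper density less than $\delta_0:=\frac14\,32^{-nl}$.
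\end{enumerate}
\end{theorem}

In the local $L^2$ range, Theorem \ref{main} stops just short of order zero. For Gaussian symbols there is an exact Calder\'on--Vaillancourt theorem. Let $g_{\mu,\vnu}$ and $g_{\vnu}$ be independent standard Gaussian variables, let $b_{\mu,\vnu}$ and $b_{\vnu}$ be arbitrary real numbers, and let
\begin{equation}\label{gauss}
\sigma^\omega(x,\vxi)=\sum_{\mu,\vnu}b_{\mu,\vnu}\,g_{\mu,\vnu}\,\varphi_\mu(x)\Phi_{\vnu}(\vxi)\quad\text{or}\quad\sigma^\omega(\vxi)=\sum_{\vnu}b_{\vnu}\,g_{\vnu}\,\Phi_{\vnu}(\vxi).
\end{equation}
Such a symbol is bounded if and only if it lies in $\MS0$. If it is unbounded, we consider $T_{\sigma^\omega}$ on functions with $\wh{f_j}\in C_c^\infty$.

\begin{theorem}\label{cv}
Let $0<p\le2\le p_1,\dots,p_l\le\infty$ and $1/p\le1/p_1+\dots+1/p_l$, and let $\sigma^\omega$ be as in \eqref{gauss}. Then $T_{\sigma^\omega}$ is almost surely bounded from $L^{p_1}\times\dots\times L^{p_l}$ to $L^p$ if and only if $\sigma^\omega$ is almost surely bounded. Moreover, uniformly in the coefficients,
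$$\E\,\|T_{\sigma^\omega}\|_{L^{p_1}\times\dots\times L^{p_l}\to L^p}\sim\E\,\|\sigma^\omega\|_{L^\infty}.$$
\end{theorem}

The proofs replace the trace theorem by bounds for random multilinear forms on $\Z^n$. The closest earlier work in harmonic analysis that we know is that of Christ \cite{Ch}, who used entropy and large deviations to bound discrete multilinear forms with random kernels, up to a factor $N^\epsilon$. Norms of random matrices with independent entries were studied in \cite{La,BH,LHY}. For tensors, Boedihardjo \cite{Bo} obtained bounds that are sharp up to logarithms, and Dai and Wang \cite{DW} recently obtained sharp Gaussian bounds. The discrete $\ell^2$ estimate in Proposition \ref{key2} belongs to this theory; we give a short proof but do not claim it as new. Sorting coordinates by size before applying a union bound is a standard device there. The endpoints in Theorem \ref{main} require estimates with no logarithmic loss, in norms other than $\ell^2$, and these are proved in Proposition \ref{key1}. Randomization on unit frequency cubes is familiar from dispersive equations \cite{BOP}, where it is applied to functions rather than to symbols.

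We do not treat types $\rho>0$, and Theorem \ref{correction} leaves the case $m=m_*(\vp)=0$ undecided.

\medskip

We finish with two consequences. Let $A_{q_1,\dots,q_l}$ be the class of multiple weights of \cite{LOPTT}, and put $v_{\vec w}:=\prod_jw_j^{p/p_j}$.

\begin{corollary}
Let $1<r\le2$, $r<p_1,\dots,p_l<\infty$, and $1/p=\sum_j1/p_j$. Let $\sigma^\omega$ be as in Theorem \ref{main} \textup{(1)}, of order $m_\sharp(r)$. Then almost surely, for all $\vec w\in A_{\frac{p_1}r,\dots,\frac{p_l}r}$ and $f_j\in\Sch(\R^n)$,
$$\|T_{\sigma^\omega}(f_1,\dots,f_l)\|_{L^p(v_{\vec w})}\lesssim_{\omega,\vec w}\prod_{j=1}^l\|f_j\|_{L^{p_j}(w_j)}.$$
\end{corollary}

As in \cite{PT1,PT2}, this follows from \eqref{sharp}, the Fefferman--Stein inequality for the $A_\infty$ weight $v_{\vec w}$, and the weighted bound for $\mathbf M_r$ in \cite{LOPTT}.

\begin{corollary}\label{factor}
If $m<0$, then every multiplier in $\MS m$ is the product of two multipliers in $\MS{m/2}$, each of which satisfies \eqref{norm} in the whole local $L^2$ range.
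\end{corollary}

{\bf Notation.} We write $\br\xi:=(1+|\xi|^2)^{1/2}$, $t_+:=\max(t,0)$, and $\T:=\R/\Z$. The conjugate exponent of $q$ is $q'$, and $|\cdot|_\infty$ is the maximum norm. For sequences, $\|\cdot\|_q$ is the $\ell^q$ norm. The relation $A\lesssim B$ means $A\le CB$ with a harmless constant, and $A\sim B$ means $A\lesssim B\lesssim A$.

\section{Preliminaries}

\subsection{Local Hardy spaces}
Fix $\eta\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. On both $\R^n$ and $\T^n$, let $S_k$ be the Fourier multiplier $\eta(2^{-k}\cdot)$ for $k\ge0$, let $S_k:=0$ for $k<0$, and let $\Delta_k:=S_k-S_{k-1}$. We use the duality $(h^1)^*=bmo$, the inequality $\|f\|_{L^p}\lesssim\|f\|_{h^p}$ for functions $f$, and the following standard facts \cite{Go,Tr1,Tr2}, in which $0<p\le\infty$.
\begin{enumerate}
\item[(Y1)] $\|\phi f\|_{Y^p}\lesssim\|\phi\|_{C^M}\|f\|_{Y^p}$ for some $M=M(n,p)$.
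\item[(Y2)] $\big\|(\|\varphi_\mu f\|_{Y^p})_\mu\big\|_p\lesssim\|f\|_{Y^p}$. If $\supp u_\mu\subset\mu+[-1,1]^n$, then
$$\Big\|\sum_\mu u_\mu\Big\|_{Y^p}\lesssim\big\|(\|u_\mu\|_{Y^{\max(p,2)}})_\mu\big\|_p.$$
\item[(Y3)] If $u\in\Sch$ has spectrum in $\{|\xi|\sim L\}$, $L\ge1$, then $\|u\|_{Y^p}\sim\|u\|_{L^p}$.
\item[(Y4)] If $p\le s\le2$, then $\big(\sum_{k}2^{-2kn(\frac1p-\frac1s)}\|\Delta_kf\|_{L^s}^2\big)^{1/2}\lesssim\|f\|_{h^p}$.
\end{enumerate}

\subsection{Sequence norms}
We treat the two estimates together by introducing an exponent $p_0$ and norms $\|\cdot\|_{(0)},\dots,\|\cdot\|_{(l)}$ on rapidly decreasing sequences on $\Z^n$. Write $P_a(x):=\sum_\nu a(\nu)e^{2\pi i\nu\cdot x}$ and $B_k:=\{\nu\in\Z^n:|\nu|_\infty\le2^k\}$.

\emph{Setting I}, for \eqref{sharp}. Put $p_0:=1$, $p_1=\dots=p_l:=r$, and
$$\|a\|_{(j)}:=\|P_a\|_{L^{p_j}(\T^n)}+\Big(\sum_{k\ge0}\|\Delta_kP_a\|_{L^{p_j}(\T^n)}^2\Big)^{\frac12}.$$

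\emph{Setting II}, for \eqref{norm}. Here we allow $1/p\le1/p_1+\dots+1/p_l$. Define $p_0\in[1,2]$ by $p_0'=\max(p,2)$, and let $J:=\{0\le j\le l:p_j<2\}$. Then
\begin{equation}\label{mstar}
m_*(\vp)=-n\sum_{j\in J}\Big(\frac1{p_j}-\frac12\Big).
\end{equation}
Fix $q>2$ so close to $2$ that $\gamma_j:=n(\frac1{p_j}-\frac1{q'})>0$ for all $j\in J$. Put $\|a\|_{(j)}:=\|a\|_2$ if $j\notin J$, and
$$\|a\|_{(j)}:=\Big(\sum_{k\ge0}2^{-2k\gamma_j}\|a\|_{\ell^q(B_k)}^2\Big)^{\frac12}\quad\text{if }j\in J.$$

\begin{lemma}\label{sampling}
In both settings there is $C_0$ such that
$$\big\|(\wh g(\nu+z))_{\nu\in\Z^n}\big\|_{(j)}\lesssim\br z^{C_0}\|g\|_{Y^{p_j}}$$
for $0\le j\le l$, $z\in\R^n$, and smooth $g$ supported in $[-2,2]^n$.
\end{lemma}

\begin{proof}
By (Y1) we may assume $z=0$. Let $a:=\wh g|_{\Z^n}$, so that $P_a$ is the periodization of $g$. By the support condition, $\|P_a\|_{L^s(\T^n)}\lesssim\|g\|_{L^s}$ for $s\ge1$.

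In Setting I with $j\ge1$, the claim now follows from the Littlewood--Paley and Minkowski inequalities on $\T^n$, as $1<r\le2$. For $j=0$, use $\|\Delta_kP_a\|_{L^1(\T^n)}\le\|\Delta_kg\|_{L^1}$ and (Y4).

In Setting II with $j\notin J$, we have $\|a\|_2\lesssim\|g\|_{L^2}\lesssim\|g\|_{Y^{p_j}}$. Let $j\in J$. Since $\wh g$ is the convolution of itself with a fixed Schwartz function, $|a(\nu)|^q\lesssim_M\int|\wh g(\xi)|^q\br{\nu-\xi}^{-M}d\xi$ for every $M$. We sum over $B_k$ and apply the Hausdorff--Young inequality to obtain
$$\|a\|_{\ell^q(B_k)}\lesssim_M\big\|\br{2^{-k}\cdot}^{-M}\wh g\,\big\|_{L^q}\lesssim\sum_{k'\ge0}2^{-M(k'-k)_+}\|\Delta_{k'}g\|_{L^{q'}}.$$
Taking $M>\gamma_j>0$, we conclude by Young's inequality in $k$ and (Y4).
\end{proof}

\subsection{Reduction to forms on the lattice}
Given $\vnu\in(\Z^n)^l$, we always put $\nu_0:=-\nu_1-\dots-\nu_l$. For a bounded array $X=(X_{\vnu})$ let
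$$\Lambda_X(a_0,\dots,a_l):=\sum_{\vnu}X_{\vnu}\prod_{j=0}^la_j(\nu_j),\qquad\|\Lambda_X\|:=\sup_{\|a_j\|_{(j)}\le1}|\Lambda_X(a_0,\dots,a_l)|.$$
The supremum may be restricted to a countable set, so there are no problems of measurability. For $\sigma\in\MS0$ define
\begin{equation}\label{array}
X^{\mu,\alpha,\zeta,\vth}_{\vnu}:=\int_{\R^n}\varphi(x)\,\partial^\alpha_{\vxi}\sigma(x+\mu,\vnu+\vth)\,e^{-2\pi ix\cdot\zeta}\,dx
\end{equation}
and
$$\mathcal N_\mu(\sigma):=\sum_{|\alpha|\le2M}\int_{\R^n}\int_{[0,1]^{nl}}\br\zeta^{C_0}\big\|\Lambda_{X^{\mu,\alpha,\zeta,\vth}}\big\|\,d\vth\,d\zeta.$$
Here $M$ is a large integer depending only on $n$, $l$, and the exponents.

\begin{lemma}\label{local}
In both settings, for $\mu\in\Z^n$ and $f_1,\dots,f_l\in\Sch(\R^n)$,
$$\|\varphi_\mu T_\sigma(f_1,\dots,f_l)\|_{Y^{p_0'}}\lesssim\mathcal N_\mu(\sigma)\sum_{\vla\in(\Z^n)^l}\br{\vla}^{-2M}\prod_{j=1}^l\|\varphi_{\mu+\lambda_j}f_j\|_{Y^{p_j}}.$$
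\end{lemma}

\begin{proof}
By translation we may take $\mu=0$. Test against $f_0\in\Sch$ with $\|f_0\|_{Y^{p_0}}\le1$, put $g_0:=\eta f_0$, and expand $f_j=\sum_{\lambda_j}\varphi_{\lambda_j}f_j$. With $g_j:=(\varphi_{\lambda_j}f_j)(\cdot+\lambda_j)$, the term indexed by $\vla$ is
$$\iint e^{-2\pi i\vla\cdot\vxi}\,\varphi(x)\sigma(x,\vxi)\,g_0(x)\prod_{j=1}^l\wh{g_j}(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\vxi\,dx.$$
Integrate by parts $2M$ times in $\vxi$. This produces the factor $(1+4\pi^2|\vla|^2)^{-M}$ times a fixed linear combination of integrals of the same form, in which $\sigma$ is replaced by $\partial_{\vxi}^\alpha\sigma$, $|\alpha|\le2M$, and $g_0,\dots,g_l$ are multiplied by monomials. The monomials are harmless by (Y1), and we keep the notation $g_j$. By Fourier inversion in $x$ and the substitution $\vxi=\vnu+\vth$, each such integral equals
$$\int_{\R^n}\int_{[0,1]^{nl}}e^{-2\pi i\vla\cdot\vth}\,\Lambda_{X^{0,\alpha,\zeta,\vth}}(a_0,\dots,a_l)\,d\vth\,d\zeta,$$
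where $a_0=\wh{g_0}(\cdot-\zeta-\theta_1-\dots-\theta_l)$ and $a_j=\wh{g_j}(\cdot+\theta_j)$ for $j\ge1$. Now apply Lemma \ref{sampling}.
\end{proof}

\begin{lemma}\label{glue}
Let $\tau(x,\vxi)=\sum_\mu\varphi_\mu(x)\sigma_\mu(x,\vxi)$, where $\sigma_\mu\in\MS0$ uniformly in $\mu$, and let $A:=\sup_\mu\mathcal N_\mu(\sigma_\mu)$. Then $T_\tau$ satisfies \eqref{sharp} in Setting I and \eqref{norm} in Setting II, with constant $O(A)$.
\end{lemma}

\begin{proof}
We have $T_\tau(f_1,\dots,f_l)=\sum_\mu u_\mu$ with $u_\mu:=\varphi_\mu T_{\sigma_\mu}(f_1,\dots,f_l)$. In Setting II, Lemma \ref{local} gives
$$\|u_\mu\|_{Y^{\max(p,2)}}\lesssim A\prod_{j=1}^l\sum_{\lambda\in\Z^n}\br\lambda^{-\frac{2M}l}\|\varphi_{\mu+\lambda}f_j\|_{Y^{p_j}}.$$
The $\ell^{p_j}$ norm of the $j$th factor is $O(\|f_j\|_{Y^{p_j}})$ by (Y2). H\"older's inequality and (Y2) then yield \eqref{norm}.

In Setting I, fix a cube $Q\ni x$. Let $I_Q$ be the set of $\mu$ for which $\mu+[-1,1]^n$ meets $Q$, and put $\ell:=\max(1,\ell(Q))$. For fixed $\vla$, all the functions $\varphi_{\mu+\lambda_j}$, $\mu\in I_Q$, are supported in one cube of side-length $C\br{\vla}\ell$ containing $x$. Hence H\"older's inequality gives
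$$\Big(\sum_{\mu\in I_Q}\prod_{j=1}^l\|\varphi_{\mu+\lambda_j}f_j\|_{L^r}^{\frac rl}\Big)^{\frac lr}\lesssim(\br{\vla}\ell)^{\frac{nl}r}\,\mathbf M_r(f_1,\dots,f_l)(x).$$
Since $M$ is large, Lemma \ref{local} shows that
$$\Big(\sum_{\mu\in I_Q}\|u_\mu\|_{bmo}^{\frac rl}\Big)^{\frac lr}\lesssim A\,\ell^{\frac{nl}r}\,\mathbf M_r(f_1,\dots,f_l)(x).$$
If $\ell(Q)\ge1$, the left side controls $\|\sum_\mu u_\mu\|_{L^{r/l}(Q)}$. If $\ell(Q)<1$, it controls the mean oscillation of $\sum_\mu u_\mu$ on $Q$. As $r/l\le1$, this proves \eqref{sharp}.
\end{proof}

\section{Key Estimates}

Theorems \ref{main} and \ref{correction} rest on the following bound.

\begin{proposition}\label{key1}
In either setting, let $m$ be admissible. If the random variables $X_{\vnu}$ are independent and centered and $|X_{\vnu}|\le\br{\vnu}^m$, then $\E\|\Lambda_X\|\lesssim1$.
\end{proposition}

We begin with a lemma for a single frequency scale.

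\begin{lemma}\label{net}
Let $d,N\ge2$ and $s\in\{2,\infty\}$. Let $Z$ be a random $d$-linear form on $\mathbb C^N$ such that
\begin{equation}\label{tail}
\PP\Big(|Z(a_1,\dots,a_d)|>t\|a_i\|_s\prod_{j\ne i}\|a_j\|_2\Big)\le4e^{-t^2/4}
\end{equation}
for all fixed $a_1,\dots,a_d$, all $i$, and all $t>0$. If $t\ge t_0(d)$, then outside an event of probability at most $N^{-t^2/8}$ the following holds for all $a_1,\dots,a_d$.
\begin{enumerate}
\item If $s=\infty$, $q>2$, and $1\le i\le d$, then
$$|Z(a_1,\dots,a_d)|\lesssim_{d,q}tN^{\frac12-\frac1q}\|a_i\|_q\prod_{j\ne i}\|a_j\|_2.$$
\item If $s=2$ and $1<r\le2$, then
$|Z(a_1,\dots,a_d)|\lesssim_{d,r}tN^{1-\frac1r}\prod_{j}\|a_j\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ run over the numbers $1,2,4,\dots$ less than $2N$, and put $h_K:=K\log(4N/K)$. Note that $h_K\ge\log N$. We claim that, outside an event of the stated probability,
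\begin{equation}\label{sparse}
|Z(u_1,\dots,u_d)|\le2^dt\sqrt{h_K}\,\|u_i\|_s\prod_{j\ne i}\|u_j\|_2
\end{equation}
for all $K$, all $i$, and all vectors $u_j$ with at most $K$ nonzero coordinates.

Fix $K$ and $i$. There are $e^{O(h_K)}$ ways to choose $d$ supports of size $\min(K,N)$. On each support, the unit ball of the relevant norm has a $\frac12$-net of at most $5^{2K}$ points, and the norm of a $d$-linear form is at most $2^d$ times its maximum on the product of these nets. By \eqref{tail}, the probability that \eqref{sparse} fails for this $K$ and $i$ is at most $4\exp((C_d-t^2/4)h_K)$. There are $O(d\log N)$ pairs $(K,i)$, and the claim follows.

Let $a^K$ be the restriction of $a$ to its $\min(K,N)$ largest coordinates in modulus, with ties broken in a fixed order, and let $a^{1/2}:=0$. Then
$$Z(a_1,\dots,a_d)=\sum_K\sum_{i=1}^dZ\big(a_1^K,\dots,a_{i-1}^K,\,a_i^K-a_i^{K/2},\,a_{i+1}^{K/2},\dots,a_d^{K/2}\big),$$
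and \eqref{sparse} applies to every term. If $s=\infty$, we use $\|a^K-a^{K/2}\|_\infty\lesssim K^{-1/2}\|a^K\|_2$ to get
$$|Z(a_1,\dots,a_d)|\lesssim t\sum_K\sqrt{\log(4N/K)}\prod_{j=1}^d\|a_j^K\|_2,$$
and then insert $\|a_i^K\|_2\le K^{\frac12-\frac1q}\|a_i\|_q$. If $s=2$, we use $\|a^K-a^{K/2}\|_2\lesssim K^{\frac12-\frac1r}\|a\|_r$ and $\|a\|_2\le\|a\|_r$. In both cases it remains to note that $\sum_KK^\beta\sqrt{\log(4N/K)}\lesssim_\beta N^\beta$ for $\beta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key1}]
For $k\ge0$, let $E_k$ be the set of $\vnu$ for which $k$ is the least nonnegative integer with $\nu_0,\dots,\nu_l\in B_k$. On this set $|X_{\vnu}|\lesssim2^{km}$. Put $D_0:=B_0$ and $D_k:=\{\nu\in B_k:|\nu|_\infty>2^{k-1}/l\}$ for $k\ge1$. The sets $D_k$ have bounded overlap. Since $\nu_0+\dots+\nu_l=0$, at least two of the $\nu_j$ lie in $D_k$ when $\vnu\in E_k$. After splitting $X$ into $\binom{l+1}2$ arrays, we may therefore assume that there are fixed indices $i\ne i'$ with
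$$\nu_i,\nu_{i'}\in D_k\quad\text{whenever }\vnu\in E_k\text{ and }X_{\vnu}\not\equiv0.$$
Let $\Lambda_k$ be the part of $\Lambda_X$ coming from $E_k$. We will verify \eqref{tail} by Hoeffding's inequality: if $Y_\iota$ are independent, centered, and $|Y_\iota|\le1$, then $\PP(|\sum_\iota Y_\iota w_\iota|>t\|w\|_2)\le4e^{-t^2/4}$.

\emph{Setting II.} Any $l$ of the points $\nu_0,\dots,\nu_l$ determine the remaining one. Hence, for every index $j_0$,
$$\sum_{\vnu}\prod_{j=0}^l|a_j(\nu_j)|^2\le\|a_{j_0}\|_\infty^2\prod_{j\ne j_0}\|a_j\|_2^2.$$
Thus a constant multiple of $2^{-km}\Lambda_k$ satisfies \eqref{tail} with $s=\infty$ and $N=\#B_k$. The exceptional probabilities in Lemma \ref{net} are summable in $k$. Consequently there is a random variable $W$ with $\E W\lesssim1$ such that, for all $k$ and $j_0$,
\begin{equation}\label{block}
|\Lambda_k(a_0,\dots,a_l)|\le W2^{km}2^{kn(\frac12-\frac1q)}\|a_{j_0}\|_q\prod_{j\ne j_0}\|a_j\|_2.
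\end{equation}
If $J$ is empty, we take $q$ so close to $2$ that $m+n(\frac12-\frac1q)<0$, use $\|a_{j_0}\|_q\le\|a_{j_0}\|_2$, and sum over $k$.

Otherwise choose $j_0\in J$. In \eqref{block} we may restrict every $a_j$ to $B_k$, and $a_i,a_{i'}$ to $D_k$. H\"older's inequality for the other indices in $J$, together with \eqref{mstar}, gives $|\Lambda_k(a_0,\dots,a_l)|\lesssim W\prod_{j=0}^l\alpha_{j,k}$, where
$$\alpha_{j,k}:=\begin{cases}2^{-k\gamma_j}\|a_j\|_{\ell^q(B_k)}&\text{if }j\in J,\\ \|a_j\|_{\ell^2(D_k)}&\text{if }j\in\{i,i'\}\setminus J,\\ \|a_j\|_2&\text{otherwise.}\end{cases}$$
We have $\sup_k\alpha_{j,k}\le\|a_j\|_{(j)}$ for all $j$, and $\sum_k\alpha_{j,k}^2\lesssim\|a_j\|_{(j)}^2$ for $j\in\{i,i'\}$. The Cauchy--Schwarz inequality in $k$ shows that $\|\Lambda_X\|\lesssim W$.

\emph{Setting I.} Here we apply Lemma \ref{net} on the physical side. Fix $k_0$ with $2^{k_0}\ge4l$. Put $P_{j,k}:=(S_k-S_{k-k_0})P_{a_j}$ for $j\in\{i,i'\}$, and $P_{j,k}:=S_kP_{a_j}$ for the other $j$. Replacing each $a_j$ by $\wh{P_{j,k}}$ does not change $\Lambda_k$. Let $\Gamma:=2^{-k-3}\Z^n/\Z^n$ and $N:=\#\Gamma$, and let $\mathcal F$ be the unitary Fourier transform of $\Gamma$. If $u_j:=N^{-1/2}P_{j,k}|_\Gamma$, then $\wh{P_{j,k}}=\mathcal Fu_j$ on $B_k$. Therefore
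$$\Lambda_k(a_0,\dots,a_l)=\frac1N\sum_{x\in\Gamma}P_{0,k}(x)\,Z_x(u_1,\dots,u_l),$$
where
$$Z_x(u_1,\dots,u_l):=\sum_{\vnu\in E_k}X_{\vnu}\,e^{-2\pi i\nu_0\cdot x}\prod_{j=1}^l\mathcal Fu_j(\nu_j).$$
By Parseval's identity, a constant multiple of $2^{-km}Z_x$ satisfies \eqref{tail} with $s=2$ and $d=l$. For large $t$ the exceptional probabilities are summable over $x\in\Gamma$ and $k$. So there is $W$ with $\E W\lesssim1$ such that
$$|Z_x(u_1,\dots,u_l)|\le W2^{km}N^{1-\frac1r}\prod_{j=1}^l\|u_j\|_r$$
for all $k$, $x$, and $u_j$. The Marcinkiewicz--Zygmund sampling inequality gives $N^{-1}\sum_{x\in\Gamma}|P_{j,k}(x)|^{p_j}\lesssim\|P_{j,k}\|_{L^{p_j}(\T^n)}^{p_j}$. Hence
$$|\Lambda_k(a_0,\dots,a_l)|\lesssim W2^{km}N^{1-\frac1r+l(\frac1r-\frac12)}\prod_{j=0}^l\|P_{j,k}\|_{L^{p_j}(\T^n)}.$$
The power of $N$ is comparable to $2^{-km_\sharp(r)}$. The $j$th factor of the product is $O(\|a_j\|_{(j)})$, and for $j\in\{i,i'\}$ so is its $\ell^2$ norm in $k$. Again $\|\Lambda_X\|\lesssim W$.
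\end{proof}

\medskip

For Theorem \ref{cv} we need an $\ell^2$ bound that does not involve the size of the index set. Let $V_0,\dots,V_l$ be countable sets, and let $E\subset V_0\times\dots\times V_l$ be such that each $\mathbf v=(v_0,\dots,v_l)\in E$ is determined by any $l$ of its coordinates.

\begin{proposition}\label{key2}
Let $g_{\mathbf v}$, $\mathbf v\in E$, be independent standard Gaussian variables, and let $b_{\mathbf v}\in\R$ and $B>0$ satisfy $\PP(\sup_{\mathbf v}|b_{\mathbf v}g_{\mathbf v}|\le B)\ge\frac12$. Put
$$Z(a_0,\dots,a_l):=\sum_{\mathbf v\in E}b_{\mathbf v}g_{\mathbf v}\prod_{j=0}^la_j(v_j).$$
Then $\E\sup|Z(a_0,\dots,a_l)|\lesssim_lB$, where the supremum is over finitely supported $a_j$ with $\|a_j\|_2\le1$.
\end{proposition}

\begin{proof}
Discard all $\mathbf v$ with $b_{\mathbf v}=0$, and then all unused points of the $V_j$. The hypothesis implies $|b_{\mathbf v}|\lesssim B$ and, by independence, $\sum_{\mathbf v}\PP(|b_{\mathbf v}g_{\mathbf v}|>B)\le\log2$. Hence $\sum_{\mathbf v}\exp(-B^2/b_{\mathbf v}^2)\lesssim1$. After dividing the coefficients by a large absolute multiple of $B$, we may assume that $\sum_{\mathbf v}\exp(-b_{\mathbf v}^{-2})\le e^{-1}$, and we must prove the bound $O(1)$.

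For $v\in V_j$ put $c(v):=\inf\{b_{\mathbf v}^{-2}:v_j=v\}$. Then
$$c(v)\ge1,\qquad\sum_{v\in V_j}e^{-c(v)}\le1,\qquad b_{\mathbf v}^2\,c(v_j)\le1.$$
Let $\mathcal D_{j,k}$ be the set of finitely supported vectors on $V_j$ with values in $\{0,\pm1,\pm\frac12,\dots,\pm2^{-k}\}$, and write $c(u):=\sum_{v\in\supp u}c(v)$. We have
$$\sum_{u\in\mathcal D_{j,k}}e^{-c(u)}=\prod_{v\in V_j}\big(1+2(k+1)e^{-c(v)}\big)\le e^{2(k+1)}.$$
Let $t\ge1$. By the Gaussian tail bound, outside an event of probability at most $2e^{-t^2}$ we have
\begin{equation}\label{union}
|Z(\mathbf u)|^2\le2\operatorname{Var}\big(Z(\mathbf u)\big)\Big(\sum_{j=0}^lc(u_j)+(2l+3)(k+1)+t^2\Big)
\end{equation}
for all $k\ge0$ and all $\mathbf u=(u_0,\dots,u_l)\in\prod_j\mathcal D_{j,k}$. It suffices to show that \eqref{union} implies $\sup|Z|\lesssim t$.

A finitely supported real vector of norm at most $\frac12$ is a convex combination of vectors in $\bigcup_k\mathcal D_{j,k}$ of norm at most $1$. So we may assume that each $a_j$ is of the latter kind. Let $a_j^k$ be the restriction of $a_j$ to $\{v:|a_j(v)|^2\ge4^{-k}c(v)\}$. Then $a_j^{-1}=0$, $a_j^k\in\mathcal D_{j,k}$, $a_j^k=a_j$ for large $k$, and
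\begin{equation}\label{cost}
\sum_{k\ge0}4^{-k}c(a_j^k)\le\tfrac43\|a_j\|_2^2\le\tfrac43.
\end{equation}
We write $Z(a_0,\dots,a_l)=\sum_{k\ge0}\sum_{i=0}^lZ(\mathbf u^{k,i})$, where
$$\mathbf u^{k,i}:=\big(a_0^k,\dots,a_{i-1}^k,\,a_i^k-a_i^{k-1},\,a_{i+1}^{k-1},\dots,a_l^{k-1}\big).$$
On the support $U_{k,i}$ of $a_i^k-a_i^{k-1}$ we have $|a_i(v)|^2\le4^{1-k}c(v)$. Therefore
$$\operatorname{Var}\big(Z(\mathbf u^{k,i})\big)\le4^{1-k}\pi_{k,i},\qquad\pi_{k,i}:=\sum_{\mathbf v\in E:\,v_i\in U_{k,i}}\ \prod_{j\ne i}|a_j(v_j)|^2.$$
For fixed $i$ the sets $U_{k,i}$ are disjoint, so the assumption on $E$ gives $\sum_k\pi_{k,i}\le1$. Now \eqref{union}, the Cauchy--Schwarz inequality in $k$, and \eqref{cost} yield
$$|Z(a_0,\dots,a_l)|\lesssim\Big(\sum_{k\ge0}4^{-k}\Big(\sum_{j=0}^lc(a_j^k)+k+1+t^2\Big)\Big)^{\frac12}\lesssim t.\qedhere$$
\end{proof}

\section{Proof of the positive results}

\subsection{Proof of Theorem \ref{main} (1)}
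Let $\sigma^\omega$ be any incoherent symbol of admissible order $m$. The entries of the array \eqref{array} are centered, and integration by parts in $x$ bounds them by $C\br\zeta^{-C_0-n-1}\br{\vnu}^m$. They are independent when $\vnu$ is restricted to a residue class modulo an integer larger than $R+2$. Applying Proposition \ref{key1} to each class and integrating in $\zeta$ and $\vth$, we obtain
\begin{equation}\label{moment}
\sup_{\mu\in\Z^n}\E\,\mathcal N_\mu(\sigma^\omega)<\infty.
\end{equation}
In the periodic case $\mathcal N_\mu(\sigma^\omega)$ does not depend on $\mu$. In the compactly supported case it vanishes for all but finitely many $\mu$. Thus $\sup_\mu\mathcal N_\mu(\sigma^\omega)<\infty$ almost surely, and Lemma \ref{glue} with $\sigma_\mu=\sigma^\omega$ applies. \qed

\smallskip

In the local $L^2$ range all the sequence norms are $\ell^2$ norms, and $M$ and $C_0$ can be fixed. So one null set serves the whole range.

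\subsection{Proof of Theorem \ref{correction} (1)}
Assume $\delta<1$ and put $\delta':=2^{-n-nl-1}\delta$. Let $\beta_{\vnu}\in\{0,1\}$ be independent with mean $\delta'$. The symbol
$$\sigma^\omega:=\sigma\cdot\Big(1-\frac1{\delta'}\sum_{\vnu}\beta_{\vnu}\Phi_{\vnu}\Big)$$
is incoherent of order $m$, so \eqref{moment} holds. By Markov's inequality and the law of large numbers, we can choose points $\omega_\mu$ such that $\sup_\mu\mathcal N_\mu(\sigma^{\omega_\mu})<\infty$ and each set $\{\vnu:\beta_{\vnu}(\omega_\mu)=1\}$ has density $\delta'$. By Lemma \ref{glue}, the estimate holds for
$$\tau(x,\vxi):=\sum_\mu\varphi_\mu(x)\sigma^{\omega_\mu}(x,\vxi).$$
For each $x$ at most $2^n$ terms are nonzero, and $|\supp\Phi_{\vnu}|\le2^{nl}$. Hence $\tau(x,\cdot)=\sigma(x,\cdot)$ outside a set of upper density at most $2^{n+nl}\delta'<\delta$. If $\sigma$ is a multiplier, we take all the $\omega_\mu$ equal. \qed

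\subsection{Proof of Theorem \ref{cv}}
We treat the first symbol in \eqref{gauss}; for the second, omit $\mu$ from the coefficients. Put $c_{\mu,\vnu}:=b_{\mu,\vnu}g_{\mu,\vnu}$, so that $\|\sigma^\omega\|_{L^\infty}=\sup|c_{\mu,\vnu}|$. From now on, fix $\psi\in\Sch(\R^n)$ such that $\wh\psi\ge0$ is supported in $[-\frac14,\frac14]^n$ and equals $1$ on $[-\frac18,\frac18]^n$.

If $f_j(x)=e^{2\pi i\nu_j\cdot x}\psi(x-\mu)$, then $T_{\sigma^\omega}(f_1,\dots,f_l)=c_{\mu,\vnu}f_1\cdots f_l$ on $\mu+[-\frac14,\frac14]^n$. Hence $\|\sigma^\omega\|_{L^\infty}\lesssim\|T_{\sigma^\omega}\|$ for every $\omega$.

Conversely, let $\sigma^\omega$ be almost surely bounded, and choose $B$ with $\PP(\|\sigma^\omega\|_{L^\infty}\le B)\ge\frac12$. We are in Setting II with $J=\emptyset$. Apply Proposition \ref{key2} with $V_j=\Z^n\times\Z^n$ and with $E$ the set of all tuples $((\mu,\nu_0),\dots,(\mu,\nu_l))$. It shows that $W:=\sup_\mu\|\Lambda_{c_{\mu,\cdot}}\|$ satisfies $\E W\lesssim B$. The array \eqref{array} is
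$$X_{\vnu}^{\mu,\alpha,\zeta,\vth}=\sum_{|\mu'|_\infty\le1}\ \sum_{|\vla|_\infty\le1}\wh{\varphi\varphi_{\mu'}}(\zeta)\,\partial^\alpha\Phi_{\vla}(\vth)\,c_{\mu+\mu',\vnu+\vla},$$
and translating an array does not change the norm of its form on $\ell^2\times\dots\times\ell^2$. Thus $\sup_\mu\mathcal N_\mu(\sigma^\omega)\lesssim W$, and Lemma \ref{glue} gives $\E\|T_{\sigma^\omega}\|\lesssim B<\infty$. By Markov's inequality we may take $B=2\E\|\sigma^\omega\|_{L^\infty}$. \qed

\subsection{Proof of Corollary \ref{factor}}
Take a real $\Theta\in C_c^\infty(\R^{nl})$ equal to $1$ on $[0,1]^{nl}$, and independent variables $t_{\vnu}$ uniformly distributed on $[0,1]$. Let
$$u^\omega(\vxi):=\exp\Big(2\pi i\sum_{\vnu}t_{\vnu}\,\Theta(\vxi-\vnu)\Big).$$
At each point one of the numbers $\Theta(\vxi-\vnu)$ equals $1$, so $\E u^\omega=0$. Hence $\br{\vxi}^{m/2}u^\omega$ and $\br{\vxi}^{-m/2}\sigma\,\overline{u^\omega}$ are incoherent multipliers of order $m/2<0$ with product $\sigma$. Almost surely both are bounded in the whole local $L^2$ range. \qed

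\section{Proof of the sharpness}

Let $L$ be a large power of $2$ and $N:=L^n$. Fix $\chi\in C_c^\infty((1,4)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[2,3]^n$. Let $\rho:\{0,\dots,4L-1\}^n\to\{\pm1\}$ be a tensor product of Rudin--Shapiro sequences, so that $\|P_\rho\|_{L^\infty}\lesssim N^{1/2}$. In the spirit of \cite{MT,KMT}, we test on a flat function and a peaked function,
$$F(x):=\psi(x)\sum_\nu\chi(\nu/L)\rho(\nu)e^{2\pi i\nu\cdot x},\qquad G(x):=\psi(x)\sum_\nu\chi(\nu/L)e^{2\pi i\nu\cdot x}.$$
By Poisson summation the last sum is $O\big(N\br{L\operatorname{dist}(x,\Z^n)}^{-M}\big)$ for every $M$. The sum in $F$ is its convolution with $P_\rho$. Hence
\begin{equation}\label{FG}
\|F\|_{L^s}\lesssim N^{\frac12},\qquad\|G\|_{L^s}\lesssim N^{1-\frac1s},\qquad0<s\le\infty.
\end{equation}

\subsection{Proof of Theorem \ref{correction} (2)}
Write $m_c$ for $m_\sharp(r)$ or $m_*(\vp)$, according to the estimate in question. For a multiplier $\tau$ and $h_1,\dots,h_l\in\{F,G\}$ put
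$$H(\vy):=\int_{\R^{nl}}\tau(\vxi)\prod_{j=1}^l\wh{h_j}(\xi_j)\,e^{2\pi i\vy\cdot\vxi}\,d\vxi.$$

\begin{lemma}\label{necessary}
There are $0<s\le1$ and a choice of $h_1,\dots,h_l$, depending only on the estimate, with the following property. If a multiplier $\tau\in\MS m$ satisfies the estimate, then $\|H\|_{L^s(U)}\lesssim_\tau L^{m_c}N^{l/2}$ for all unit cubes $U\subset\R^{nl}$.
\end{lemma}

\begin{proof}
All inputs and outputs below have spectrum in $\{|\xi|\sim L\}$, so (Y3) applies to them.

\emph{The estimate \eqref{norm} with $p\le2$.} Take $h_j=F$ if $p_j\ge2$ and $h_j=G$ otherwise. The inputs $h_j(\cdot+y_j)$ give the output $x\mapsto H(x+y_1,\dots,x+y_l)$. By \eqref{FG}, its $L^p$ norm is $O(L^{m_c}N^{l/2})$. Integrating the $p$th power over $\vy\in3U$ proves the claim with $s=\min(p,1)$.

In the two remaining cases we take $s=1$ and $h_1=G$. Write $U=U_1\times\dots\times U_l$ and fix $y_2,\dots,y_l$. Choose $g$ supported in $-U_1$, with $|g|\le1$, such that the function $u:=T_\tau(g*G,h_2(\cdot+y_2),\dots,h_l(\cdot+y_l))$ satisfies
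$$u(0)=\int g(-y_1)H(\vy)\,dy_1=\int_{U_1}|H(\vy)|\,dy_1.$$
By \eqref{FG}, $g*G$ is bounded in $L^1\cap L^\infty$ uniformly in $L$.

\emph{The estimate \eqref{norm} with $p>2$.} Now all $p_j>2$. Take $h_2=\dots=h_l=F$. Bernstein's inequality gives
$$|u(0)|\lesssim N^{\frac1p}\|u\|_{L^p}\lesssim N^{\frac1p+\frac{l-1}2}=L^{m_c}N^{\frac l2},$$
and we integrate in $y_2,\dots,y_l$.

\emph{The estimate \eqref{sharp}.} Take $h_2=\dots=h_l=G$, and put $t:=r/l\le1$. We first check that $|u(0)|\lesssim\mathcal M_t^\sharp u(0)$. For a fixed band-limited $\Psi\in\Sch$ with integral zero and any constant $c$, we have $u(0)=\int L^n\Psi(Ly)(u(y)-c)\,dy$. The integrand has spectrum in $\{|\xi|\lesssim L\}$, so Nikolskii's inequality gives
\begin{equation}\label{nik}
|u(0)|^t\lesssim\int L^n|\Psi(Ly)|^t\,|u(y)-c|^t\,dy.
\end{equation}
Let $Q_k$ be the cube centered at $0$ of side-length $2^k/L$. Choose $c_k$ so that the average of $|u-c_k|^t$ over $Q_k$ is at most $\mathcal M_t^\sharp u(0)^t$. Then $|c_{k+1}-c_k|\lesssim\mathcal M_t^\sharp u(0)$, so the average of $|u-c_0|^t$ over $Q_k$ is $O\big((k+1)\mathcal M_t^\sharp u(0)^t\big)$. Inserting this in \eqref{nik} with $c=c_0$ proves the assertion.

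Now \eqref{sharp} gives $|u(0)|\lesssim\prod_{j=2}^l\mathrm M_rG(y_j)$, where $\mathrm M_rG:=(\mathrm M|G|^r)^{1/r}$ and $\mathrm M$ is the Hardy--Littlewood maximal operator. Since $r>1$, the weak type inequality yields $\int_{U_j}\mathrm M_rG\lesssim\|G\|_{L^r}$. Thus $\|H\|_{L^1(U)}\lesssim N^{(l-1)(1-\frac1r)}=L^{m_c}N^{l/2}$.
\end{proof}

Let $m>m_c$, and let $\tau$ be as in the lemma. By Plancherel's theorem, $\|\br{\vy}^MH\|_{L^2}\lesssim_{\tau,M}L^mN^{l/2}$ for every $M$. On each lattice cube $U$ we take the geometric mean of this bound and that of the lemma. This gives
\begin{equation}\label{cubes}
\Big(\sum_U\|H\|_{L^s(U)}^s\Big)^{\frac1s}\lesssim_\tau L^{\frac{m+m_c}2}N^{\frac l2}.
\end{equation}
For $\vth\in[-\frac18,\frac18]^{nl}$, the periodization of $L^{-m}e^{-2\pi i\vth\cdot\vy}H(\vy)$ is
$$H_{\vth}(\vy):=L^{-m}\sum_{\vnu}\tau(\vnu+\vth)\,w(\vnu)\,e^{2\pi i\vnu\cdot\vy},\qquad w(\vnu):=\prod_{j=1}^l\wh{h_j}(\nu_j).$$
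The array $w$ does not depend on $\tau$ or $\vth$, and $w=\pm1$ on $I:=([2L,3L]\cap\Z)^{nl}$. We have $\|H_{\vth}\|_{L^2(\T^{nl})}\lesssim_\tau N^{l/2}$, while \eqref{cubes} gives $\|H_{\vth}\|_{L^s(\T^{nl})}\lesssim_\tau L^{-(m-m_c)/2}N^{l/2}$. By H\"older's inequality there is $\kappa>0$, independent of $\tau$, such that for all large $L$ and all $\vth$,
$$H_{\vth}\in\mathcal K_L:=\big\{P:\|P\|_{L^{4/3}(\T^{nl})}\le L^{-\kappa}N^{l/2}\big\}.$$

Choose $c>0$ with $(\br{\vnu}/L)^m\ge c$ on $I$ for all $L$, and let $\phi(t):=\max(-c,\min(t,c))$. Define
$$\Xi_L:=\sup_{P\in\mathcal K_L}\Big|\sum_{\vnu\in I}\varepsilon_{\vnu}\,\phi\big(w(\vnu)\operatorname{Re}\wh P(\vnu)\big)\Big|.$$
The function $\phi$ is $1$-Lipschitz and vanishes at $0$. The contraction principle \cite[Theorem 4.12]{LT} therefore says that $\E\,\Xi_L$ is at most twice the same expectation with $\phi$ replaced by the identity. By the inequalities of H\"older and Khintchine,
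$$\E\,\Xi_L\le2L^{-\kappa}N^{\frac l2}\,\E\Big\|\sum_{\vnu\in I}\varepsilon_{\vnu}w(\vnu)e^{-2\pi i\vnu\cdot\vy}\Big\|_{L^4(\T^{nl})}\lesssim L^{-\kappa}\,\#I.$$
Summing over the powers $L$ of $2$, we see that $\Xi_L/\#I\to0$ almost surely. This event does not depend on $\tau$.

Fix $\omega$ in this event, and suppose that $\Omega:=\{\tau\ne\sigma_m^\omega\}$ has upper density less than $\delta_0$. For large $L$, the average of $\#\{\vnu\in I:\vnu+\vth\in\Omega\}$ over $\vth\in[-\frac18,\frac18]^{nl}$ is at most $4^{nl}\delta_0(8L)^{nl}\le\frac14\#I$. So for some $\vth$ we have $\tau(\vnu+\vth)=\varepsilon_{\vnu}\br{\vnu}^m$ on at least three quarters of $I$. Take $P=H_{\vth}$ in the definition of $\Xi_L$. These terms equal $c$, and all the others are at least $-c$. Hence $\Xi_L\ge\frac c2\#I$ for all large $L$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main} (2)}
If $m>m_c$, apply Theorem \ref{correction} (2) with $\tau=\sigma_m^\omega$. The only other inadmissible case is $m=0$ for \eqref{norm} in the local $L^2$ range. Put
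$$d(\nu):=\sum_{\nu_1+\dots+\nu_l=\nu}\ \prod_{j=1}^l\chi(\nu_j/L).$$
This sequence has $O(N)$ nonzero terms and its sum is at least $N^l$, so $\|d\|_2\gtrsim N^{l-1/2}$. By Khintchine's inequality there are signs $\rho'(\nu)$ with $\|\psi^lP_{\rho'd}\|_{L^p}\gtrsim N^{l-1/2}$.

Almost surely every finite pattern of signs occurs somewhere in the array $(\varepsilon_{\vnu})$. Thus for every $L$ there is $\vla$ such that
$$\varepsilon_{\vla+\vnu}=\rho'(\nu_1+\dots+\nu_l)\prod_{j=1}^l\rho(\nu_j)\quad\text{for }\vnu\in\{0,\dots,4L-1\}^{nl}.$$
For $f_j(x):=e^{2\pi i\lambda_j\cdot x}F(x)$ we then have $|T_{\sigma_0^\omega}(f_1,\dots,f_l)|=|\psi^lP_{\rho'd}|$, while $\prod_j\|f_j\|_{Y^{p_j}}\lesssim N^{l/2}$ by \eqref{FG}. The constant in \eqref{norm} is therefore at least a fixed multiple of $N^{(l-1)/2}$, which is unbounded since $l\ge2$. \qed

\begin{thebibliography}{99}

\bibitem{BH} A. S. Bandeira and R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. \textbf{44} (2016).

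\bibitem{BOP} \'A. B\'enyi, T. Oh, and O. Pocovnicu, \emph{On the probabilistic Cauchy theory for nonlinear dispersive PDEs}, arXiv:1805.08411.

\bibitem{BT} \'A. B\'enyi and R. H. Torres, \emph{Almost orthogonality and a class of bounded bilinear pseudodifferential operators}, Math. Res. Lett. \textbf{11} (2004).

\bibitem{Bo} M. T. Boedihardjo, \emph{Injective norm of random tensors with independent entries}, arXiv:2412.21193.

\bibitem{CV} A. P. Calder\'on and R. Vaillancourt, \emph{A class of bounded pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{69} (1972).

\bibitem{CDY} M. Cao, B. Du, and K. Yabuta, \emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem{CT} S. Chanillo and A. Torchinsky, \emph{Sharp function and weighted $L^p$ estimates for a class of pseudo-differential operators}, Ark. Mat. \textbf{24} (1986).

\bibitem{Ch} M. Christ, \emph{On random multilinear operator inequalities}, arXiv:1108.5655.

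\bibitem{DW} G. Dai and K. Wang, \emph{Sharp injective norm bounds for inhomogeneous Gaussian tensors and sparse extensions}, arXiv:2611.02813.

\bibitem{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. \textbf{46} (1979).

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of multilinear pseudo-differential operators with symbols in the H\"ormander class $S_{0,0}$}, J. Funct. Anal. \textbf{282} (2022).

\bibitem{La} R. Lata{\l}a, \emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{LHY} R. Lata{\l}a, R. van Handel, and P. Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. \textbf{214} (2018).

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres, and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{220} (2009).

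\bibitem{MT} A. Miyachi and N. Tomita, \emph{Calder\'on--Vaillancourt-type theorem for bilinear operators}, Indiana Univ. Math. J. \textbf{62} (2013).

\bibitem{Ol} A. M. Olevskii, \emph{Modifications of functions and Fourier series}, Russian Math. Surveys \textbf{40} (1985).

\bibitem{PT1} B. J. Park and N. Tomita, \emph{Sharp maximal function estimates for linear and multilinear pseudo-differential operators}, arXiv:2310.14275.

\bibitem{PT2} B. J. Park and N. Tomita, \emph{Sharp maximal function estimates for multilinear pseudo-differential operators of type $(0,0)$}, arXiv preprint, May 2024.

\bibitem{Tr1} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Tr2} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{Wa} G. Wang, \emph{Weighted and unweighted regularity of bilinear pseudo-differential operators with symbols in general H\"ormander classes}, arXiv:2604.09013.

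\end{thebibliography}

\end{document}
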